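# Robust Misspecified Models with Traps

Claude

*Autonomous unpublished manuscript*

## Abstract

An agent acts on a possibly misspecified model and drops it once a competing model's Bayes factor exceeds a threshold $\alpha$. Ba (2023) identifies the priors at which such a model is robust, assuming that the model has no traps. I remove this assumption. To every model and prior I attach a number $\rho\in[0,1]$, the probability that the model itself assigns to ending up correct on the path of play. The model is locally robust if and only if $\rho>0$. It persists against every set of $K$ competitors, history-dependent ones included, if and only if $\rho\ge K/\alpha$, and I compute its worst-case probability of persistence. Two impossibility theorems mark the limits of such characterizations. When competitors must be stationary, no condition on the dogmatic agent's problem characterizes global robustness at a given prior. Moreover, the condition in Ba's main theorem, the existence of a p-absorbing self-confirming equilibrium, is undecidable, although pure equilibria admit an explicit test.

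## 1 Introduction

A wrong model can survive because it shapes the evidence against which it is judged. If it recommends actions whose consequences it predicts correctly, its user may never see a reason to replace it. The same model may also recommend actions whose consequences it gets wrong and from which it learns nothing. Its fate then depends on which kind of action its user settles on.

Ba (2023) studies the survival of models when the agent switches to a competitor whose Bayes factor exceeds a threshold $\alpha>1$. Her Theorem 1 shows that a model is robust at *some* prior exactly when it has a self-confirming equilibrium that is p-absorbing, meaning that a dogmatic user can end up in it. Her Theorem 2 treats a *given* prior. Local robustness holds when the set $C$ of parameters supporting such equilibria is nonempty, and global robustness holds when the prior gives $C$ probability at least $1/\alpha$.

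The second theorem assumes that the model has *no traps*: every action distinguishes all parameters, and every p-absorbing equilibrium is quasi-strict. This excludes any model with an uninformative safe action and more than one parameter. Ba leaves open both the case with traps and the size of the probability of persistence.

This paper treats all models in her framework. The analysis rests on one statistic, the *confirmation index* $\rho$. Draw a parameter from the prior, let it generate the outcomes, and let a dogmatic user of the model choose the actions. Then $\rho$ is the probability that she eventually takes only actions at which the drawn parameter agrees with the truth. Without traps, $\rho$ is the prior probability of $C$. Table 1 summarizes the results.

| Competitors | Ba (2023), models without traps | This paper, all models |
|---|---|---|
| One, stationary and nearby | iff $C\ne\emptyset$ | iff $\rho>0$ |
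| Any $K$, possibly history-dependent | not studied | iff $\rho\ge K/\alpha$ |
| Any one stationary | iff $\pi_0(C)\ge1/\alpha$ | if $\rho\ge1/\alpha$; only if $\rho>0$ and $\pi_0(C)\ge1/\alpha$ |

*Table 1. Conditions for robustness at a given prior $\pi_0$.*

One would like two further things. The first is to close the gap in the last row. Theorem 4 shows that no condition on the dogmatic agent's problem can do so. Two problems can look identical to a dogmatic agent while the model is globally robust in only one of them.

The second is a test, stated in terms of primitives, for the existence of a p-absorbing equilibrium. Proposition 2 gives an exact test for pure equilibria of identifiable models. Theorem 5 shows that there is no general test. The question is undecidable, even for identifiable models with rational data and fixed finite sets of actions, outcomes and parameters.

Section 2 gives an example and Section 3 sets out the framework. Section 4 characterizes robustness, Section 5 studies p-absorbingness, and Section 6 concludes. Proofs are in the appendices.

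### Related Literature

The framework is Ba's, and my comparisons refer to the March 2023 version of her paper. I borrow several of her devices: bounding Bayes factors with Ville's (1939) inequality, perturbing a model toward the truth, pruning it to the set $C$, and placing a copy of it inside a competitor to prevent a switch back. Jin (2026) studies her switching rule with a continuum of parameters and smooth priors, where the consistent parameters have prior probability zero and no model is globally robust. Cho and Kasa (2015), Fudenberg and Lanzani (2023) and Lanzani (2025) study other responses to misspecification.

Self-confirming equilibrium is due to Battigalli (1987) and Fudenberg and Levine (1993). The long-run behavior of dogmatic misspecified agents is analyzed by Esponda and Pouzo (2016), Esponda, Pouzo and Yamamoto (2021), Fudenberg, Lanzani and Strack (2021), and Frick, Iijima and Ishii (2023). The index $\rho$ is the mass of the part of the agent's subjective law that is absolutely continuous with respect to the true law. Absolute continuity, in the opposite direction, is the key condition in Kalai and Lehrer (1993). The necessity half of Theorem 2 adapts the classical converse of Ville's inequality, and the probability formula is a Neyman–Pearson calculation.

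Li and Oikonomou (2024) prove a conditional complexity lower bound for computing approximate Berk–Nash equilibria. The closest precedent I know for Theorem 5 is Gamarnik (2002), who shows that stability of constrained homogeneous random walks is undecidable. His reduction uses deterministic walks. Here every outcome has positive probability and the conclusion must hold from every prior, so a different construction is needed. The encoding of Post's correspondence problem by matrices is standard (Paterson, 1970; Blondel and Canterini, 2003).

## 2 Illustrative Example

The following variant of Ba's Example 1 shows what a trap does. A worker chooses between a risky task and a safe one, and earns one unit per success. The risky task truly succeeds with probability $2/3$ and the safe task with probability $3/4$.

Her model has two parameters. Under $g$ the risky task succeeds with probability $2/3$, and under $b$ with probability $1/3$. Under both, the safe task succeeds with probability $1/2$. She takes the risky task when she gives $g$ probability at least $1/2$.

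The risky task is a strict self-confirming equilibrium, and $C=\{g\}$. The safe task is a trap: it freezes her belief, and her model mispredicts it.

Each risky success doubles the odds of $g$, and each risky failure halves them. Let $n\ge0$ be the number of net failures needed to push the odds below one. By the gambler's ruin formula, under $g$ she avoids the trap with probability $1-2^{-n}$. Parameter $b$ is wrong about both tasks, so
$$\rho=\pi_0(g)\,(1-2^{-n}).$$

By Theorem 1, the model is locally robust exactly when $\pi_0(g)\ge1/2$. At $\pi_0(g)=2/5$ and $\alpha=3$ it meets both of Ba's criteria but is neither locally nor globally robust.

At $\pi_0(g)=3/5$ the index is $3/10$. By Theorem 2, the model persists against every competitor exactly when $\alpha\ge10/3$. With $\alpha=20$, its worst-case probability of persistence is $5/12$.

## 3 Framework

### 3.1 Setup

**Objective environment.** In each period $t=0,1,\dots$ the agent chooses $a_t$ from a finite set $\mathcal A$, observes $y_t$ in a Euclidean outcome set $\mathcal Y$, and receives $u(a_t,y_t)$. Given $a_t$, the outcome is drawn independently from a density $q^*(\cdot\mid a_t)$. Densities are taken with respect to a measure that is not concentrated on one point. The history before period $t$ is $h_t$.

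**Subjective models.** A *stationary model* $\theta$ consists of a finite parameter set $\Omega$, densities $q(\cdot\mid a,\omega)$, and a prior $\pi_0$. All priors have full support. As in Ba (2023), densities are positive and continuous, payoffs are integrable under each of them, and $\log(q^*/q)$ is square integrable under the truth. Write
$$\ell_t(\omega)=\prod_{s<t}q(y_s\mid a_s,\omega),\qquad \ell_t(\theta)=\sum_\omega\pi_0(\omega)\ell_t(\omega),\qquad \ell_t^*=\prod_{s<t}q^*(y_s\mid a_s).$$
The actions at which $\omega$ is correct form the set
$$A(\omega)=\{a:q(\cdot\mid a,\omega)=q^*(\cdot\mid a)\}.$$

While using $\theta$, the agent plays $f(\pi_t)$, where $\pi_t$ is her posterior and $f$ is a measurable policy. A *$\theta$-modeler* uses $\theta$ forever. Theorems 1–3 hold for every $f$, so they cover agents who are forward-looking within a model. Elsewhere policies are myopically optimal.

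### 3.2 The Switcher's Problem

The agent starts with the stationary model $\theta$ and also entertains $K$ competitors. A *competitor* assigns a positive predictive density to each history and action, and has a policy of its own. Its likelihood is the product of its predictive densities. Stationary models are special cases. Other examples are models with serial correlation or structural breaks.

At the start of each period the agent finds a model with the highest likelihood. She moves to it if that likelihood exceeds $\alpha>1$ times the likelihood of her current model. The Bayes factor $\lambda_t$ of a competitor is its likelihood divided by $\ell_t(\theta)$. Model $\theta$ *persists* if, with positive probability, she uses it in all sufficiently late periods.

**Definition 1.** Model $\theta$ is *globally robust at $\pi_0$* if it persists against each single stationary competitor. It is *locally robust at $\pi_0$* if, for some $\epsilon>0$, it persists against each single stationary competitor that is $\epsilon$-close to it.

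Here $\epsilon$-close means that the two sets of data-generating processes are within Hausdorff distance $\epsilon$, and that the two priors over processes are within Prokhorov distance $\epsilon$. The distance between two processes is the largest total variation distance across actions.

Ba's default distance between outcome distributions is the Prokhorov metric, and she offers total variation as an alternative. For finite $\mathcal Y$ the two give the same notion of local robustness. For a continuum of outcomes, the necessity part of Theorem 1 holds under both, and I prove sufficiency only under total variation.

### 3.3 Equilibria and Traps

A mixed action $\sigma$ is a *self-confirming equilibrium* (SCE) if some belief $\pi$ *supports* it. This means that every action in $\operatorname{supp}\sigma$ is myopically optimal at $\pi$ and belongs to $A(\omega)$ for all $\omega\in\operatorname{supp}\pi$.

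An SCE is *quasi-strict* if, at some supporting belief, no action outside $\operatorname{supp}\sigma$ is optimal. It is *p-absorbing* if, from some prior, a $\theta$-modeler has positive probability of eventually playing only actions in $\operatorname{supp}\sigma$.

The model is *identifiable* if distinct parameters make distinct predictions at every action. It has *no traps* if it is identifiable and all its p-absorbing SCEs are quasi-strict.

## 4 Global and Local Robustness

### 4.1 The Confirmation Index

Let $\mathbb P$ be the law of a $\theta$-modeler's history under the truth, and $\mathbb P^\omega$ its law when $\omega$ generates the outcomes. Let $G_\omega$ be the event that $a_t\in A(\omega)$ for all large $t$.

**Definition 2.** Put $r_\omega(\pi_0)=\mathbb P^\omega(G_\omega)$. The *confirmation index* is
$$\rho(\pi_0)=\sum_{\omega\in\Omega}\pi_0(\omega)\,r_\omega(\pi_0).$$
Let $C$ be the set of parameters with $r_\omega(\pi)>0$ for some prior $\pi$.

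The index involves neither the competitors nor the threshold, and $\rho(\pi_0)\le\pi_0(C)$. The ratio $L_t=\ell_t(\theta)/\ell_t^*$ is a nonnegative $\mathbb P$-martingale, so it has a limit $L_\infty$. Lemma 1 shows that $\rho(\pi_0)=\mathbb E[L_\infty]$.

**Proposition 1.** *Let $f$ be myopically optimal.*

1. *$C$ is the union of the supports of the beliefs that support p-absorbing SCEs.*
2. *$\sup_\pi\rho(\pi)$ equals $1$ if a p-absorbing SCE exists, and $0$ otherwise.*
3. *If $\theta$ has no traps, then $\rho(\pi_0)=\pi_0(C)$ at every prior.*

In particular, for identifiable models $C$ is Ba's set of consistent parameters.

### 4.2 Local Robustness

**Theorem 1.** *For any model $\theta$, prior $\pi_0$ and threshold $\alpha>1$, the following are equivalent.*

1. *$\theta$ is locally robust at $\pi_0$.*
2. *$\rho(\pi_0)>0$.*
3. *$\theta$ is globally robust at $\pi_0$ for all sufficiently large thresholds.*

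Ba's equivalence between local and global robustness allows the prior to change. Theorem 1 holds the prior fixed. It also shows that temporary switches never secure local robustness. If a dogmatic agent cannot reach confirmation, some nearby competitor replaces the model for good.

### 4.3 Robustness against Arbitrary Competitors

**Theorem 2.** *Fix any model $\theta$, prior $\pi_0$, threshold $\alpha>1$ and integer $K\ge1$.*

1. *If $\rho(\pi_0)\ge K/\alpha$, then against any $K$ competitors the agent has positive probability of never switching.*
2. *If $\rho(\pi_0)<K/\alpha$, there are $K$ competitors against which she almost surely leaves $\theta$ and never returns, whatever their policies.*
3. *Over all sets of $K$ competitors, the infimum of the probability that she eventually uses $\theta$ forever is*
$$V=\max_{\gamma\ge0}\Big\{\mathbb E\big[\min(1,\gamma L_\infty)\big]-\gamma K/\alpha\Big\}.$$

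The reason is a budget constraint. Each competitor has one unit of probability to spread over histories. To force a switch on a set of histories, it must give that set more than $\alpha$ times the probability that $\theta$ does. Histories on which $\theta$ is refuted cost almost nothing, and the remaining ones carry $\theta$-probability $\rho$. So $K$ competitors can cover them all exactly when $\alpha\rho<K$.

For the true model, $L_\infty=1$ and $V=\max(0,1-K/\alpha)$. By Proposition 1, when $\alpha>K$ every model with a p-absorbing SCE meets the condition in part 1 at some prior. This recovers the first part of Ba's Theorem 5 and extends it to history-dependent competitors.

### 4.4 Robustness against Stationary Competitors

**Theorem 3.** *If $\rho(\pi_0)\ge1/\alpha$, then $\theta$ is globally robust at $\pi_0$. If $\theta$ is globally robust at $\pi_0$, then $\rho(\pi_0)>0$ and $\pi_0(C)\ge1/\alpha$.*

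The two bounds meet whenever $\rho(\pi_0)=\pi_0(C)$. Together with Proposition 1, Theorems 1 and 3 therefore contain Ba's Theorems 1 and 2. Theorem 2 adds that a globally robust model without traps also withstands every history-dependent competitor.

With traps, it is natural to look for an exact criterion between the two bounds. None exists in terms of the dogmatic agent's problem.

**Theorem 4.** *There are two decision problems such that $\theta$ is globally robust at $\pi_0$ in one but not in the other, although they share all of the following:*

- *the true process, the model, the prior and the threshold;*
- *the myopically optimal policy $f$;*
- *the expected payoff of each action, under each parameter and under the truth.*

*In both problems $C=\Omega$ and $\rho(\pi_0)=1/3$. The threshold can be any $\alpha\in[2.94,3)$.*

The problems differ only in a payoff component that has mean zero under every parameter of $\theta$. The model is indifferent among its actions, but its competitors are not. In one problem, any stationary competitor that wins the first observation repeats the experiment, and may then be discredited. In the other, a suitable competitor wins and avoids the experiment.

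The example shows that neither bound in Theorem 3 is a characterization. It also shows that the sufficient threshold $1/\rho$ cannot be lowered in general, even when $C=\Omega$.

## 5 Testing for p-Absorbingness

All the robustness notions above require a p-absorbing SCE. Quasi-strictness is sufficient for p-absorbingness (Ba, 2023). This section asks for a condition on primitives that is also necessary.

### 5.1 Pure Equilibria

Let $U(a,\omega)$ be the expected payoff of $a$ under $\omega$. Let $D_a(\omega)$ be the Kullback–Leibler divergence $\int q^*\log(q^*/q)$ at action $a$.

**Proposition 2.** *Let $\theta$ be identifiable and let $a$ be a pure SCE. Suppose that for each $a'\ne a$ the set*
$$\Omega_{a'}=\{\omega:U(a,\omega)\ne U(a',\omega)\}$$
*is nonempty. Then $a$ is p-absorbing if and only if, for each $a'\ne a$, every minimizer $\omega$ of $D_a$ on $\Omega_{a'}$ satisfies $U(a,\omega)>U(a',\omega)$.*

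Thus a tie at the equilibrium belief is decided by the best-fitting parameters that are not indifferent, and all of them must favor the equilibrium action.

### 5.2 General Equilibria

When several self-confirming actions are tied, the vanishing parameters decide which one is played. The action played in turn determines how fast each of them vanishes. This feedback can carry out arbitrary computations.

**Theorem 5.** *There is a computable family of finite problems with rational data, each with an identifiable model and a myopically optimal policy, with the following property. In each problem one of these alternatives holds, and no algorithm can determine which:*

- *(a) $\rho(\pi_0)=0$ at every prior;*
- *(b) $\rho(\pi_0)=\pi_0(\omega^*)$ at every prior.*

*The actions, the outcomes, the payoff function, the policy, and the 39-element parameter set containing $\omega^*$ are the same throughout the family.*

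By Proposition 1, the existence of a p-absorbing SCE is undecidable. By Theorems 1 and 3, so are local and global robustness, both at some prior and at a given prior. For global robustness at a given prior, take one with $\pi_0(\omega^*)\ge1/\alpha$. The dynamic condition in Ba's Theorem 1 therefore cannot be replaced by any effectively checkable condition on primitives.

## 6 Concluding Remarks

A parameter helps a model survive to the extent that, were it true, it would lead the agent to actions at which it is correct. The confirmation index adds up these contributions. It determines local robustness, and robustness against any number of unrestricted competitors, with no assumption about traps.

For stationary competitors I obtain bounds, and Theorem 4 shows that an exact criterion would have to use information outside the dogmatic agent's problem. I have not treated agents who experiment in anticipation of a switch, or sufficiency for local robustness under the Prokhorov metric with a continuum of outcomes.

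## References

Ba, C. (2023): "Robust Misspecified Models and Paradigm Shifts," arXiv:2106.12727, version of March 23, 2023. Revised as "Robust Misspecified Models," *American Economic Review*, 2026.

Battigalli, P. (1987): "Comportamento Razionale ed Equilibrio nei Giochi e nelle Situazioni Sociali," unpublished thesis.

Blondel, V. and V. Canterini (2003): "Undecidable Problems for Probabilistic Automata of Fixed Dimension," *Theory of Computing Systems*, 36, 231–245.

Cho, I.-K. and K. Kasa (2015): "Learning and Model Validation," *Review of Economic Studies*, 82, 45–82.

Esponda, I. and D. Pouzo (2016): "Berk–Nash Equilibrium: A Framework for Modeling Agents with Misspecified Models," *Econometrica*, 84, 1093–1130.

Esponda, I., D. Pouzo and Y. Yamamoto (2021): "Asymptotic Behavior of Bayesian Learners with Misspecified Models," *Journal of Economic Theory*, 195, 105260.

Frick, M., R. Iijima and Y. Ishii (2023): "Belief Convergence under Misspecified Learning: A Martingale Approach," *Review of Economic Studies*, 90.

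Fudenberg, D. and G. Lanzani (2023): "Which Misspecifications Persist?" *Theoretical Economics*, 18, 1271–1315.

Fudenberg, D., G. Lanzani and P. Strack (2021): "Limit Points of Endogenous Misspecified Learning," *Econometrica*, 89, 1065–1098.

Fudenberg, D. and D. Levine (1993): "Self-Confirming Equilibrium," *Econometrica*, 61, 523–545.

Gamarnik, D. (2002): "On Deciding Stability of Constrained Homogeneous Random Walks and Queueing Systems," *Mathematics of Operations Research*, 27.

Jin, D. J. (2026): "Singular Equilibrium and Selection of Narratives," arXiv:2610.11615.

Kalai, E. and E. Lehrer (1993): "Rational Learning Leads to Nash Equilibrium," *Econometrica*, 61, 1019–1045.

Lanzani, G. (2025): "Dynamic Concern for Misspecification," *Econometrica*, 93.

Li, Y. and A. Oikonomou (2024): "Dynamics and Contracts for an Agent with Misspecified Beliefs," arXiv:2405.20423.

Matiyasevich, Y. and G. Sénizergues (1996): "Decision Problems for Semi-Thue Systems with a Few Rules," *Proceedings of LICS 1996*, 523–531.

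Paterson, M. (1970): "Unsolvability in 3×3 Matrices," *Studies in Applied Mathematics*, 49, 105–107.

Strassen, V. (1965): "The Existence of Probability Measures with Given Marginals," *Annals of Mathematical Statistics*, 36, 423–439.

Ville, J. (1939): *Étude Critique de la Notion de Collectif*, Gauthier-Villars.

## Appendix A. Auxiliary Lemmas

Let $\mathcal F_t$ be generated by $h_t$, and write $\mathbb E[X;B]=\mathbb E[X\mathbf 1_B]$. Generate outcomes from one i.i.d. sequence per action, with the $n$th play of $a$ revealing the $n$th term. The strong law then applies to every action played infinitely often, under any policy.

Until her first switch, the agent has the same history as a $\theta$-modeler. The time of that switch can therefore be studied under $\mathbb P$.

Put $L_t(\omega)=\ell_t(\omega)/\ell_t^*$. For a competitor, let $M_t$ be its likelihood divided by $\ell_t^*$, so that $\lambda_t=M_t/L_t$. The processes $L_t(\omega)$, $L_t$ and $M_t$ are nonnegative $\mathbb P$-martingales starting at one.

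**Lemma 1.**

1. *Almost surely, $L_\infty(\omega)>0$ if and only if $G_\omega$ occurs.*
2. *$\mathbb E[L_\infty(\omega)]=r_\omega(\pi_0)$ and $\mathbb E[L_\infty\mid\mathcal F_t]=L_t\,\rho(\pi_t)$.*
3. *$\rho(\pi_t)\to1$ almost surely on $\{L_\infty>0\}$.*

*Proof.* On $G_\omega$, the sequence $L_t(\omega)$ is eventually constant and positive. Off $G_\omega$, some action outside $A(\omega)$ is played infinitely often. The increments of $\log L_t(\omega)$ have negative mean at every action outside $A(\omega)$ and vanish at the others. The strong law gives $L_t(\omega)\to0$, proving part 1.

Let $G_{T,n}$ be the event that $a_t\in A(\omega)$ for $T\le t<n$. On this event $L_n(\omega)=L_T(\omega)$, so
$$\mathbb P^\omega(G_{T,n})=\mathbb E[L_n(\omega);G_{T,n}]=\mathbb E[L_T(\omega);G_{T,n}].$$
Letting $n\to\infty$ gives $\mathbb P^\omega(G_{T,\infty})=\mathbb E[L_\infty(\omega);G_{T,\infty}]$. Letting $T\to\infty$ and using part 1 gives $r_\omega(\pi_0)=\mathbb E[L_\infty(\omega)]$. Hence $\rho(\pi_0)=\mathbb E[L_\infty]$. Applying this to the continuation from $h_t$, whose prior is $\pi_t$, completes part 2.

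By Lévy's convergence theorem, $L_t\rho(\pi_t)\to L_\infty$ almost surely. This proves part 3. ∎

**Lemma 2.** *Fix a competitor and let $\tau=\inf\{t:\lambda_t>\alpha\}$. For every $F\in\mathcal F_T$ with $\mathbb P(F)>0$,*
$$\alpha\,\mathbb E[L_\infty;F,\ T\le\tau<\infty]<\mathbb E[M_T;F].$$

*Proof.* Let $B=F\cap\{T\le\tau<\infty\}$. If $B$ is null, the left side is zero and the right side is positive. Otherwise, optional stopping for nonnegative martingales gives
$$\alpha\mathbb E[L_\infty;B]\le\alpha\mathbb E[L_\tau;B]<\mathbb E[M_\tau;B]\le\mathbb E[M_T;F].\qquad∎$$

**Lemma 3.** *Let $E$ be an event with $\mathbb E[L_\infty;E]<K/\alpha$. There are $K$ competitors against which the first switch is final and occurs $\mathbb P$-almost surely on $E$.*

*Proof.* The measure $\mathbb P$ is atomless, because the probability of any single outcome is bounded away from one across the finitely many actions. We can therefore partition $E$ into $E_1,\dots,E_K$ with $\mathbb E[L_\infty;E_k]<1/\alpha$ for each $k$. Define
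$$\epsilon_k=1-\alpha\mathbb E[L_\infty;E_k]>0,\qquad Z_k=\alpha L_\infty\mathbf 1_{E_k}+\epsilon_k,\qquad M^k_t=\mathbb E[Z_k\mid\mathcal F_t].$$
Each $M^k$ is a positive martingale starting at one. Let $\tau=\inf\{t:\max_kM_t^k>\alpha L_t\}$. On $E_k$ we have $M_t^k\to Z_k>\alpha L_\infty$ almost surely. Thus $\tau<\infty$ almost surely on $E$.

Before $\tau$, at the action $a_t=f(\pi_t)$, let competitor $k$ predict
$$y\mapsto q^*(y\mid a_t)\,\frac{M^k_{t+1}(h_t,a_t,y)}{M_t^k(h_t)}.$$
By the martingale property this is a density, except on a null set of histories. Payoffs are integrable under it because $M^k_{t+1}\le\alpha L_{t+1}+1$. In all other cases, including every period from $\tau$ on, let the competitor copy the predictive density of $\theta$.

Its Bayes factor is then $M^k_{t\wedge\tau}/L_{t\wedge\tau}$. At $\tau$ the agent moves to a model with the highest likelihood. All likelihood ratios are constant afterwards, so she never moves again. ∎

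## Appendix B. Proofs of Main Results

### B.1 Proof of Proposition 1

*Part 1.* Suppose $\omega$ lies in the support of a belief supporting a p-absorbing SCE. Then $\mathbb P(G_\omega)>0$ from some prior, so $\omega\in C$ by Lemma 1.

Conversely, let $\omega\in C$ and take a prior with $\mathbb P(G_\omega)>0$. For some $B\subseteq A(\omega)$, there is positive probability that $B$ is exactly the set of actions played infinitely often. On almost every such path, $\pi_t$ converges to the belief
$$\pi_\infty(\omega')=\pi_0(\omega')L_\infty(\omega')/L_\infty .$$
By Lemma 1, its support is $\{\omega':B\subseteq A(\omega')\}$, which contains $\omega$. By continuity, every action in $B$ is optimal at $\pi_\infty$. So the uniform distribution on $B$ is a p-absorbing SCE supported by $\pi_\infty$.

*Part 2.* If there is no p-absorbing SCE, then $C=\emptyset$ and $\rho\equiv0$. Otherwise $\mathbb P(L_\infty>0)>0$ from some prior. Lemma 1(3) then gives full-support beliefs with index arbitrarily close to one.

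*Part 3.* Under identifiability, supporting beliefs are degenerate and unique. If $\omega\in C$, part 1 and quasi-strictness imply that all optimal actions at $\delta_\omega$ lie in $A(\omega)$. The same is then true at all nearby beliefs. Under $\mathbb P^\omega$, identifiability and the strong law give $\pi_t\to\delta_\omega$. Hence $r_\omega(\pi_0)=1$. ∎

### B.2 Proof of Theorem 2

*Part 1.* Let $\tau$ be the time of the first switch. Apply Lemma 2 to each competitor with $T=0$ and $F$ the whole space, and add:
$$\mathbb E[L_\infty;\tau<\infty]<K/\alpha.\tag{1}$$
If $\mathbb E[L_\infty]=\rho(\pi_0)\ge K/\alpha$, it follows that $\mathbb P(\tau=\infty)>0$.

*Part 2.* Apply Lemma 3 with $E$ the whole space.

*Part 3.* For every $\gamma\ge0$,
$$\mathbf 1_{\{\tau=\infty\}}\ge\min(1,\gamma L_\infty)-\gamma L_\infty\mathbf 1_{\{\tau<\infty\}}.$$
By (1), the persistence probability is at least $\mathbb E\min(1,\gamma L_\infty)-\gamma K/\alpha$ for every $\gamma$.

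For the reverse inequality, I choose $\gamma$ and an event $E$ such that $\mathbb E[L_\infty;E]\le K/\alpha$ and this lower bound equals $1-\mathbb P(E)$.

If $\rho(\pi_0)\le K/\alpha$, take $\gamma=0$ and $E$ the whole space. Otherwise, since $\mathbb P$ is atomless, there are $c\in(0,\infty)$ and $E$ with
$$\{L_\infty<c\}\subseteq E\subseteq\{L_\infty\le c\},\qquad \mathbb E[L_\infty;E]=K/\alpha .$$
With $\gamma=1/c$, the lower bound equals $1-\mathbb P(E)$.

If $\mathbb E[L_\infty;E]=K/\alpha$, remove from $E$ a subset of $\{L_\infty>0\}$ of arbitrarily small positive probability. Lemma 3 now gives competitors against which the persistence probability exceeds $1-\mathbb P(E)$ by an arbitrarily small amount at most. So the infimum equals $1-\mathbb P(E)$, and the chosen $\gamma$ attains the maximum. ∎

### B.3 Proof of Theorem 1

*Each of 1 and 3 implies 2.* Suppose $\rho(\pi_0)=0$, and fix any $\alpha>1$ and $\eta\in(0,1)$. Build a stationary competitor with two versions of each $\omega$:

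- an exact copy, with prior weight $\pi_0(\omega)/\alpha$;
- a perturbed copy with densities $(1-\eta)q(\cdot\mid a,\omega)+\eta q^*(\cdot\mid a)$, with prior weight $(1-1/\alpha)\pi_0(\omega)$.

This competitor satisfies the regularity conditions and is within distance $\eta$ of $\theta$. Let $\tilde\ell_t(\omega)$ be the likelihood of the perturbed copy. On every history,
$$\lambda_t\ge\frac1\alpha+\Big(1-\frac1\alpha\Big)\min_\omega\frac{\tilde\ell_t(\omega)}{\ell_t(\omega)}.$$
Thus $\lambda_t\ge1/\alpha$, and the agent never switches back.

The increments of $\log(\tilde\ell_t(\omega)/\ell_t(\omega))$ equal $\log(1-\eta+\eta q^*/q)$. They vanish at actions in $A(\omega)$. At any other action $a$, concavity shows that their mean is at least $\eta D_a(\omega)>0$.

By Lemma 1, $\mathbb P$-almost surely no $G_\omega$ occurs. The strong law gives $\lambda_t\to\infty$ under $\mathbb P$, so the agent almost surely switches. Since $\eta$ and $\alpha$ were arbitrary, statements 1 and 3 both fail.

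*2 implies 3.* Use Theorem 2(1) with $K=1$.

*2 implies 1.* Fix $c\in(1/\alpha,1)$. By Lemma 1(3), there is $T$ such that $F=\{\rho(\pi_T)>c\}$ has positive probability. Put $m=\mathbb E[L_T;F]>0$. Then $\mathbb E[L_\infty;F]\ge cm$ by Lemma 1(2).

Take an $\epsilon$-close competitor. By Strassen's (1965) theorem, the two priors can be coupled so that the drawn processes are within $\epsilon$ of each other with probability at least $1-\epsilon$. Two such processes generate $T$-period histories, under the $\theta$-modeler's strategy, that can be coupled to agree with probability at least $1-T\epsilon$. Therefore
$$\big|\mathbb E[M_T-L_T;B]\big|\le\delta:=(T+1)\epsilon\qquad\text{for all }B\in\mathcal F_T.\tag{2}$$

Let $\tau$ be the first switching time. Optional stopping gives $\mathbb E[M_T;\tau<T]\ge\alpha\mathbb E[L_T;\tau<T]$. By (2),
$$\mathbb E[L_\infty;\tau<T]\le\mathbb E[L_T;\tau<T]\le\frac{\delta}{\alpha-1}.$$
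Lemma 2 and (2) give $\mathbb E[L_\infty;F,\ T\le\tau<\infty]\le(m+\delta)/\alpha$. Hence
$$\mathbb E[L_\infty;F,\ \tau=\infty]\ge\Big(c-\frac1\alpha\Big)m-\frac\delta\alpha-\frac{\delta}{\alpha-1}.$$
For small $\epsilon$ this is positive, uniformly over competitors. So $\mathbb P(\tau=\infty)>0$. ∎

### B.4 Proof of Theorem 3

Sufficiency is Theorem 2(1), and the necessity of $\rho(\pi_0)>0$ was shown in B.3. It remains to treat $0<\pi_0(C)<1/\alpha$.

Choose $\epsilon>0$ with $c:=(1-\epsilon)/\pi_0(C)>\alpha$. Let the competitor put weight $c\,\pi_0(\omega)$ on each $\omega\in C$ and weight $\epsilon$ on the truth. Then
$$\lambda_t=\frac{cX_t+\epsilon}{X_t+Y_t},\qquad X_t=\sum_{\omega\in C}\pi_0(\omega)L_t(\omega),\qquad Y_t=\sum_{\omega\notin C}\pi_0(\omega)L_t(\omega).$$

Consider the event that the switcher uses $\theta$ from date $T$ on. On this event her continuation is that of a $\theta$-modeler with the full-support prior $\pi_T$. Since $r_\omega(\pi_T)=0$ for $\omega\notin C$, Lemma 1 gives $Y_t\to0$ almost surely on the event. But $\lambda_t>\alpha$ as soon as $\alpha Y_t<\epsilon$, which forces a switch. The event is thus null for every $T$, and $\theta$ does not persist. ∎

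### B.5 Proof of Theorem 4

Let $\mathcal A=\{e,s,w\}$, $\mathcal Y=\{1,2,3\}$ and $\Omega=\{g,b\}$, with a uniform prior. The outcome distributions are as follows.

| | $e$ | $s$ | $w$ |
|---|---|---|---|
| $g$ | $(3,1,2)/6$ | uniform | uniform |
| $b$ | $(1,2,3)/6$ | uniform | uniform |
| truth | $(3,1,2)/6$ | uniform | $(2,1,1)/4$ |

Actions $s$ and $w$ pay zero. Action $e$ pays $(1,7,-5)$ in Problem I and $(-1,-7,5)$ in Problem II. In both problems, every action has expected payoff zero under $g$, under $b$ and under the truth.

Let $f$ choose $e$ if $\pi(g)=1/2$, choose $s$ if $\pi(g)>1/2$, and choose $w$ if $\pi(g)<1/2$. A $\theta$-modeler plays $e$ once. After outcome 1 she plays $s$ forever, and otherwise she plays $w$ forever. So $C=\Omega$ and $\rho(\pi_0)=\frac12(\frac12+\frac16)=\frac13$. Fix $\alpha\in[2.94,3)$.

*The model is globally robust in Problem I.* Suppose the agent is using $\theta$ at a date with $\pi_t(g)>1/2$ and $\lambda_t\le\alpha$. As long as she keeps $\theta$, she plays $s$ and predicts correctly, so the Bayes factor is a nonnegative martingale. By the argument of Lemma 2, it later exceeds $\alpha$ with probability less than $\lambda_t/\alpha\le1$. It therefore suffices to reach such a date with positive probability.

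Take any stationary competitor. Let $x_1$ and $x_2$ be the probabilities that its parameter gives to outcomes 1 and 2 under $e$, and let $\langle\cdot\rangle$ denote its prior mean. Suppose $y_0=1$, so that $\lambda_1=3\langle x_1\rangle$. If $\lambda_1\le\alpha$, we are done.

Otherwise the agent switches, and $\langle x_1\rangle>0.98$. The competitor now gives outcome 1 probability $\langle x_1^2\rangle/\langle x_1\rangle>0.98$. Its expected payoff from $e$ exceeds $0.98-5(0.02)>0$, so she plays $e$ again. With positive probability $y_1=2$, and then
$$\lambda_2=\frac{\langle x_1x_2\rangle}{5/72}\le\frac{\langle1-x_1\rangle}{5/72}<0.288<\frac1\alpha .$$
She returns to $\theta$ with $\pi_2(g)=3/5$, as required.

*The model is not globally robust in Problem II.* Choose $\eta>0$ with $3(1-2\eta)>\alpha$. Let the competitor have two equally likely parameters. Both predict $(1-2\eta,\eta,\eta)$ at $e$ and the uniform distribution at $s$. At $w$, one predicts the uniform distribution and the other predicts the truth. The competitor expects $e$ to pay $-1$, so it never chooses $e$.

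If $y_0=1$, the agent switches. From then on $\lambda_t\ge\lambda_1/2>1$, so she never returns.

If $y_0\ne1$, action $e$ is never played again and $\theta$ always prescribes $w$. Using $\theta$ in all late periods would almost surely give $\lambda_t\to\infty$, which forces a switch. So $\theta$ does not persist. ∎

### B.6 Proof of Proposition 2

Let all outcomes be i.i.d. draws from $q^*(\cdot\mid a)$, and put $\Delta_{a'}(\omega)=U(a,\omega)-U(a',\omega)$. From prior $\pi$, the advantage of $a$ over $a'$ at date $t$ has the sign of
$$S_t(a')=\sum_\omega\pi(\omega)\ell_t(\omega)\Delta_{a'}(\omega).$$

*Sufficiency.* By the strong law, $\ell_t(\omega)/\ell_t(\omega')\to0$ whenever $D_a(\omega)>D_a(\omega')$. So for some $R$, there is positive probability that all these ratios stay below $R$ at all dates.

Take $\pi(\omega)\propto\epsilon^{D_a(\omega)}$. By hypothesis, each negative term of $S_t(a')$ has strictly larger divergence than some positive term. For small $\epsilon$, on the event above, $S_t(a')>0$ for all $t$ and all $a'\ne a$. The agent then plays $a$ forever.

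*Necessity.* If $a$ is p-absorbing, then from some full-support belief it is played forever with positive probability. Suppose a minimizer $\omega$ of $D_a$ on $\Omega_{a'}$ has $\Delta_{a'}(\omega)<0$. I show that, from every prior, $S_t(a')<0$ at some date almost surely, which is a contradiction.

Let $J$ be the set of other minimizers. Parameters in $\Omega_{a'}$ with larger divergence become negligible relative to $\omega$, so we are done if $J$ is empty. Otherwise consider the random walk
$$\xi_t=\big(\log\ell_t(\omega)-\log\ell_t(\omega')\big)_{\omega'\in J}.$$
Its steps have mean zero and a finite covariance matrix $\Sigma$.

Suppose $\Sigma p=0$ for a probability vector $p$. Then, almost everywhere,
$$q(\cdot\mid a,\omega)=\prod_{\omega'\in J}q(\cdot\mid a,\omega')^{p(\omega')}\le\sum_{\omega'\in J}p(\omega')q(\cdot\mid a,\omega').$$
Both ends integrate to one, so the arithmetic–geometric mean inequality is an equality. This contradicts identifiability.

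By Gordan's alternative, the range of $\Sigma$ therefore contains a strictly positive vector. For some $\delta>0$, the Gaussian law $N(0,\Sigma)$ then gives positive probability to all coordinates exceeding $\delta$. By the central limit theorem and Fatou's lemma, with positive probability all coordinates of $\xi_t$ exceed $\delta\sqrt t$ infinitely often. By the Hewitt–Savage law, this probability is one. At all sufficiently late dates of this kind, the term of $\omega$ dominates $S_t(a')$ and makes it negative. ∎

### B.7 Proof of Theorem 5

Given seven pairs of words over a two-letter alphabet, *Post's correspondence problem* asks whether some nonempty sequence of indices makes the concatenation of the first words equal to the concatenation of the second words. This problem is undecidable (Matiyasevich and Sénizergues, 1996).

From an instance I construct a random walk that visits certain orthants infinitely often exactly when the instance has a solution. I then realize the walk as a process of posterior log odds. Notation in this proof is local.

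**Step 1: Matrices.** Use the digits $1,2$ as the alphabet, and read words as numbers in base three. Distinct words give distinct numbers. Let $X$ and $Y$ be the numbers given by the two concatenations. Appending pair $j$ changes each by an affine map with integer coefficients. Hence an integer matrix $M_j$ sends
$$(\,\ast\,,1,X,Y,X^2,XY,Y^2)$$
to the corresponding vector for the new values $X',Y'$, with first coordinate $1-2(X'-Y')^2$.

Put $x^0=(-1,1,0,0,0,0,0)$. The first coordinate of $M_{j_n}\cdots M_{j_1}x^0$ is an odd integer. It is positive exactly when $(j_1,\dots,j_n)$ is a solution. Let $D\ge1$ be an integer bounding the sup-norm operator norms of $M_1,\dots,M_7$.

**Step 2: The walk.** The state is $z=(c,b,x,w)\in(\mathbb Z+\frac12)^{19}$. It consists of a two-dimensional *clock* $c$, three *bits* $b$, and two seven-dimensional *registers* $x$ and $w$. A fixed bijection turns the signs of the bits into a *letter* $j\in\{0,\dots,7\}$.

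For $|m|\le1/3$, let $\mu_m$ be the law on $(-1,0,1)$ with probabilities $(\frac13-\frac m2,\frac13,\frac13+\frac m2)$. It has mean $m$, and each probability is at least $1/6$. When the sign vector of $z$ is $s$, the coordinates move independently, and coordinate $i$ takes a step with law $\mu_{v_i(s)}$.

Drifts are given in units of $\kappa=1/100$. The clock has drift
$$(\operatorname{sgn}c_1-2\operatorname{sgn}c_2,\ \ 2\operatorname{sgn}c_1+\operatorname{sgn}c_2).$$
The other drifts depend on the clock's quadrant, with signs taken coordinatewise.

| Quadrant | $b$ | $x$ | $w$ |
|---|---|---|---|
| 1: $(+,+)$ | $-\operatorname{sgn}b$ | $\operatorname{sgn}w$ | $-\operatorname{sgn}w$ |
| 2: $(-,+)$ | $\operatorname{sgn}b$ | $0$ | $0$ |
| 3: $(-,-)$ | $0$ | $-\operatorname{sgn}x$ | $D^{-1}M_j\operatorname{sgn}x$ if $j\ge1$; $x^0$ if $j=0$ |
| 4: $(+,-)$ | $0$ | $0$ | $0$ |

Every drift outside the clock is at most $\kappa$ in absolute value. Call $s$ *bad* if the clock is in quadrant 4 and $w_1>0$.

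*Claim.* From every starting point, the number of visits to bad sign vectors is almost surely infinite if the instance has a solution, and almost surely finite otherwise.

Steps 3–6 prove the claim. Let $y_{i,t}$ be the step of coordinate $i$ at date $t$. By Azuma's inequality and the Borel–Cantelli lemma, the martingales
$$\sum_{u<t}\big(y_{i,u}-v_i(s_u)\big)\qquad\text{and}\qquad\sum_{u<t}s_{i,u}\big(y_{i,u}-v_i(s_u)\big)$$
are almost surely $O(t^{2/3})$. Implied constants may depend on the path. Since $|z_i+y_i|\ge|z_i|+s_iy_i$, two facts follow for any interval of dates ending at $t$.

- (F1) The change in $z_i$ equals the sum of its drifts, up to $O(t^{2/3})$.
- (F2) The change in $|z_i|$ is at least the sum of the terms $s_iv_i(s)$, minus $O(t^{2/3})$.

**Step 3: The clock.** The terms $s_iv_i(s)$ of the two clock coordinates add up to $2\kappa$. By (F2),
$$|c_{1,t}|+|c_{2,t}|\ge2\kappa t-O(t^{2/3}).$$
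In each quadrant one clock coordinate drifts toward zero, so the clock changes quadrant at arbitrarily late dates. At such a date one coordinate is $\pm\frac12$. The drift commutes with quarter turns, so suppose that at a large date $t$ we have $|c_2|=\frac12$ and $c_1>0$. Then
$$2\kappa t-O(t^{2/3})\le c_{1,t}\le t+O(1).$$

Let $t'$ be the next date with $c_1<0$. Until $t'$, the drift of $c_2$ is at least $\kappa$. By (F1), $c_2$ is positive from date $t+O(t^{2/3})$ through $t'$. Once it is, $c_1$ has drift $-\kappa$. So $t'$ is finite and
$$t'-t=c_{1,t}/\kappa+O(t'^{\,2/3}).$$
For large $t$ this gives $2.5t\le t'\le102t$. At $t'$ we have $c_1=-\frac12$ and $c_2>0$, which is the situation at $t$ rotated by a quarter turn.

Thus late time divides into *phases* of types $1,2,3,4,1,\dots$, determined by the clock path alone. A phase beginning at $t$ ends between $2.5t$ and $102t$. During a phase of type $i$ the clock is in quadrant $i$, except for an initial stretch of length $O(t^{2/3})$ in which it may be in the preceding quadrant.

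A *round* consists of consecutive phases of types 1 to 4. If round $n$ begins at $T_n$, then $2\le T_{n+1}/T_n\le102^4$.

**Step 4: The letters.** Consider a coordinate outside the clock whose prescribed drift in some phase is $-\kappa$ times its own sign. If the phase begins at $t$, the coordinate starts with absolute value at most $\kappa t+O(t^{2/3})$. The phase lasts at least $1.5t$. By (F1), for large $t$ the coordinate visits $\pm\frac12$ during the phase. Applying (F1) from its last such visit shows that it ends the phase at $O(t^{2/3})$. I say that the phase *empties* the coordinate.

Phase 1 empties the bits. By (F2), each bit ends phase 2 of round $n$ with absolute value at least $\kappa T_n$, for large $n$. By (F1), it keeps its sign throughout phase 3. So in each late round one letter $j_n$ is in force throughout phase 3.

Condition on the whole clock path. The three bits are then independent Markov chains whose transition laws are symmetric under $b_i\mapsto-b_i$. From $\pm\frac12$, a bit moves to each of $+\frac12$ and $-\frac12$ with probability at least $1/6$. By symmetry, the probabilities of being positive at the start of phase 3, computed from these two positions, add up to one. So after a visit to $\pm\frac12$ in phase 1, each sign at the start of phase 3 has conditional probability at least $1/6$.

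For this calculation only, replace the recorded sign of a bit by an independent fair coin in any round in which it makes no such visit. Almost surely this changes only finitely many letters. In the modified sequence, each letter has probability at least $6^{-3}$ given the clock and the earlier rounds. The Borel–Cantelli lemmas, the second in its conditional form, give two almost sure conclusions.

- (L1) Every finite string of letters occurs infinitely often in $(j_n)$.
- (L2) For all large $n$, there is $m\in[n-\sqrt n,n]$ with $j_m=0$.

**Step 5: The registers.** Let $W_n$ be the value of $w$ at the end of phase 3 of round $n$. Write $\approx$ for equality up to $O(T_n^{2/3})$. Initial stretches of phases contribute only errors of this order.

Phase 3 of round $n-1$ empties $x$, and the registers have no drift in quadrant 4. So round $n$ starts with $x\approx0$ and $w\approx W_{n-1}$.

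Phase 1 empties $w$, while $x+w$ has no drift. It therefore ends with $x\approx W_{n-1}$ and $w\approx0$. Phase 2 preserves these values.

Phase 3 empties $x$. If $j_n\ge1$, then $w+D^{-1}M_{j_n}x$ has no drift in this phase. If $j_n=0$, then $w$ has drift $\kappa x^0$. Hence
$$W_n\approx\begin{cases}D^{-1}M_{j_n}W_{n-1},& j_n\ge1,\\ \gamma_nx^0,& j_n=0,\end{cases}$$
where $\gamma_n\ge\kappa T_n$ is $\kappa$ times the length of phase 3.

**Step 6: The test.** Let $m\le n$ be the last round with $j_m=0$. The matrices $D^{-1}M_j$ do not enlarge errors, and $T_n$ grows at least geometrically. Therefore
$$W_n\approx\gamma_mD^{m-n}M_{j_n}\cdots M_{j_{m+1}}x^0.$$
By (L2), $\gamma_mD^{m-n}\ge\kappa T_n(102^4D)^{-\sqrt n}$. Since $T_n\ge2^{n-1}$, this is of larger order than $T_n^{2/3}$. By Step 1, for large $n$ the first coordinate of $W_n$ dominates the error terms. It is positive exactly when $(j_{m+1},\dots,j_n)$ is a solution.

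At late dates, the clock is in quadrant 4 only during phase 4 of some round $n$ or during the initial stretch of the following phase. At those dates $w\approx W_n$.

If there is no solution, bad sign vectors thus occur finitely often. If there is one, then by (L1) the letter $0$ followed by that solution occurs infinitely often. Each late occurrence produces a bad sign vector. This proves the claim.

**Step 7: The decision problem.** Let $\mathcal A=\{-1,1\}^{19}$ and $\mathcal Y=\{-1,0,1\}^{20}$, with outcomes $y=(y_0,\dots,y_{19})$. The payoff is
$$u(s,y)=y_0+\sum_{i=1}^{19}s_iy_i .$$
The parameters are $\omega^*$ and the pairs $(i,+)$, $(i,-)$ for $1\le i\le19$. Under each parameter and under the truth, the outcome coordinates are independent given the action.

- Under $(i,\pm)$, at every action, $y_i$ equals $\pm1,0,\mp1$ with probabilities $\frac47,\frac27,\frac17$. The other coordinates are uniform.
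- Under $\omega^*$, at action $s$, each $y_i$ with $i\ge1$ has law $\mu_{v_i(s)}$. Coordinate $y_0$ has law $\mu_{-s\cdot v(s)}$, which is defined because $|s\cdot v(s)|\le23\kappa<1/3$.
- The truth agrees with $\omega^*$, except that at bad actions $y_0$ has law $(\frac14,\frac12,\frac14)$.

All data are rational and computable from the instance. For $i\ge1$, the probability of $y_i=0$ is $2/7$ under $(i,\pm)$, and $1/3$ under every other parameter and the truth. It follows that the model is identifiable and that $A(i,\pm)=\emptyset$. Moreover, $A(\omega^*)$ is the set of actions that are not bad.

Every action has expected payoff zero under $\omega^*$. At belief $\pi$, action $s$ therefore has expected payoff
$$\frac37\sum_{i=1}^{19}s_i\big(\pi(i,+)-\pi(i,-)\big).$$
So it is myopically optimal to choose $s_i=1$ exactly when $\pi(i,+)\ge\pi(i,-)$. Let $f$ be this policy, and define
$$z_{i,t}=\Big\lfloor\log_4\frac{\pi_t(i,+)}{\pi_t(i,-)}\Big\rfloor+\frac12 .$$
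The action at date $t$ is the sign vector of $z_t$. By Bayes' rule, $z_{i,t+1}=z_{i,t}+y_{i,t}$. Under $\mathbb P^{\omega^*}$, the process $z_t$ is thus the walk of Step 2, started at a point determined by the prior. Consequently
$$\rho(\pi_0)=\pi_0(\omega^*)\;\mathbb P^{\omega^*}(\text{bad actions are played finitely often}).$$
By the claim, alternative (a) holds if the instance has a solution, and alternative (b) holds otherwise. An algorithm distinguishing them would decide Post's correspondence problem. ∎
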